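\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The asymptotic volume of the Monge polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erickson and Jones expressed the volume of the Monge polytope $\M_{pq}$ as a sum over Delannoy paths. We determine this volume up to a factor $1+o(1)$ as $\max(p,q)\to\infty$, with no restriction on the relative sizes of $p$ and $q$. For square matrices,
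$\Vol(\M_{nn})\sim \mathcal C\,n^{1/3}(e^3/n^2)^{n^2}(2\pi e)^{-2n}\exp(\kappa n^{2/3})$,
where $\kappa$ is determined by the ground state of a quartic oscillator. The proof turns the path sum into a slowly varying product of positive operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Monge polytope}

Call a $p\times q$ matrix $M$ \emph{Monge} if $M_{ij}+M_{IJ}\le M_{iJ}+M_{Ij}$ whenever $i<I$ and $j<J$. Many optimization problems become easy when the costs have this property; see~\cite{BKR}. The \emph{Monge polytope} $\M_{pq}$ consists of the nonnegative Monge matrices with entry sum $1$, and $\Vol(\M_{pq})$ is the fraction of the standard simplex that it occupies. Equivalently, $\Vol(\M_{pq})$ is the probability that a matrix of independent standard exponential entries is Monge. It is symmetric in $p$ and $q$.

Erickson and Kretschmann~\cite{EK} introduced this polytope, proved that $\Vol(\M_{2q})=1/q!$, and found the volumes of its symmetric analogues. Erickson and Jones~\cite{EJ} then gave a formula for all $p$ and $q$, as a weighted sum over lattice paths (Theorem~\ref{thm:EJ} below). Their sum evaluates any one volume quickly, but it does not show how the volume behaves as the matrices grow. For the Birkhoff polytope, the corresponding question was answered by Canfield and McKay~\cite{CM}. We answer it for $\M_{pq}$, for which we know of no earlier asymptotic formula.

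\subsection*{Main results: asymptotic formulas}

Let $\theta$ be the positive number for which the lowest eigenvalue of
\begin{equation}\label{osc}
-\frac{d^2}{dx^2}+(x^2+\theta)^2+6x
\end{equation}
on $L^2(\R)$ is zero (see Proposition~\ref{prop:Lambda}), and put
\[
\lambda\coloneqq 2^{1/3}\theta,\qquad \kappa\coloneqq\lambda\,\Gamma(2/3)^2/\Gamma(4/3).
\]

\begin{maintheorem}\label{thm:1}
There is a continuous function $\mathcal C:(0,\infty)\to(0,\infty)$ such that, as $p,q\to\infty$ with $p/q$ in a compact subset of $(0,\infty)$,
\[
\Vol(\M_{pq})\sim \mathcal C(p/q)\left(\frac{e^3}{pq}\right)^{pq}\left(\frac pq\right)^{p-q}
\frac{e^{\kappa(pq)^{1/3}}}{(2\pi e)^{p+q}}\;(pq)^{\frac14-\frac1{24}\left(\frac pq+\frac qp\right)} .
\]
\end{maintheorem}

Numerically, $\theta\approx0.895$ and $\kappa\approx2.316$. As an illustration, we divide the exact volumes listed in~\cite{EJ} by $n^{1/3}(e^3/n^2)^{n^2}(2\pi e)^{-2n}e^{\kappa n^{2/3}}$:
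\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
\text{quotient}&1.43&1.34&1.33&1.32&1.32&1.32
\end{array}
\]
These numerical values are not used in the proofs.

Theorem~\ref{thm:1} follows from a formula valid for every shape. Throughout, \emph{a capital letter denotes the primitive from $-\infty$ of the corresponding function}, so that $F(x)=\int_{-\infty}^xf$ and $H(x)=\int_{-\infty}^xh$. Let $\varphi=\varphi_\mu$ be the centered Gaussian density of variance $\mu$, and define
\begin{equation}\label{G}
(\G_\mu f)(x)\coloneqq\mu\varphi(x)f(x+1)+\int_{-\infty}^x\varphi(y)F(y+1)\,dy .
\end{equation}
By Lemma~\ref{lem:h}, exactly one eigenvalue $\Lambda(\mu)$ of $\G_\mu$ has as an eigenfunction the distribution function of an integrable random variable.

\begin{maintheorem}\label{thm:2}
There is a continuous function $\mathcal K:[0,2]\to(0,\infty)$, with $\mathcal K(0)=1$, such that as $q\to\infty$, uniformly in $2\le p\le 2q$,
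\[
\Vol(\M_{pq})=\big(\mathcal K(p/q)+o(1)\big)\,
\frac{p^{\,pq-p/(12q)}}{(q!)^{p-1}(p!)^{2q}}\;\prod_{i=1}^{p-1}\Lambda\!\left(\frac{i(p-i)}q\right).
\]
\end{maintheorem}

By symmetry, this covers all $p,q\ge2$. Proposition~\ref{prop:Lambda} gives explicit expansions of $\Lambda$ at $0$ and $\infty$, and Proposition~\ref{prop:threshold} locates the threshold beyond which the product can be dropped. The values $\mathcal C(\rho)$ and $\mathcal K(\rho)$ for $\rho>0$ are obtained as limits; we do not have closed forms for them.

\subsection*{Main technique: slowly varying transfer operators}

We first rewrite the formula of~\cite{EJ} as a product of triangular matrices with binomial entries. The $i$th factor is close to $\G_\mu$ with $\mu=i(p-i)/q$, and the product follows the leading eigenfunction as $\mu$ drifts. A reflection symmetry cancels the first-order errors. One second-order term survives, and it produces the factor $p^{-p/(12q)}$.

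Following an eigenvector in this way is the familiar adiabatic idea. The closest work we know in enumeration is that of Elvey Price, Fang, and Wallner~\cite{EFW}. They used approximate solutions of a positive recurrence to count compacted trees up to a bounded factor, and their stretched exponential involves an Airy zero. To obtain a limiting constant we also need a uniform spectral gap, which we prove by adapting the Hairer--Mattingly proof of Harris' theorem~\cite{HM}.

\section{Preliminaries}

\subsection*{The lattice path formula}

A \emph{Delannoy path} runs from cell $(1,1)$ to cell $(p,q)$, in matrix coordinates, by steps $\downarrow,\rightarrow,\searrow$. Its diagonal steps cut it into \emph{components}. It is \emph{Z-avoiding} if each component has the form $\downarrow^a\rightarrow^b\downarrow^c$ with $a,b,c\ge0$. Let $\operatorname{diag}(D)$ count the diagonal steps of $D$, and let $\operatorname{vert}(D)$ be the product of the numbers of cells in the components with $b=0$. Each cell northeast (resp.\ southwest) of $D$ spans a rectangle with the northeast (resp.\ southwest) corner cell of the grid. Let $\operatorname{fact}(D)$ be the product of the numbers of cells in all these rectangles.

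\begin{theorem}[{\cite[Thm.~1]{EJ}}]\label{thm:EJ}
With the sum taken over Z-avoiding Delannoy paths,
\[
\Vol(\M_{pq})=p^{-q}q^{1-p}\sum_D q^{\operatorname{diag}(D)}\,\frac{\operatorname{vert}(D)}{\operatorname{fact}(D)}.
\]
\end{theorem}

\subsection*{Weighted norms}

Fix a large integer $N$, and for $\mu>0$ set
\[
\delta=\delta(\mu)\coloneqq\min(1,\mu^{-1/3}),\qquad
w(\xi)\coloneqq\begin{cases}(1+\xi)^N,&\xi\ge0,\\(1-\xi)^{-N-2},&\xi\le0,\end{cases}\qquad
\|f\|=\|f\|_\mu\coloneqq\sup_x\frac{|f(x)|}{w(\delta x)} .
\]
The letters $C$ and $c$ denote positive constants, which may depend on $N$ but not on $\mu,p,q$. Note that $W(\xi)=(1+|\xi|)w(\xi)/(N+1)$, and that $\|f\|_{\mu'}=(1+O(\Delta))\|f\|_\mu$ if $\Delta=|\mu'-\mu|/\mu\le1/2$. We use the symmetric pairing
\begin{equation}\label{pair}
\ip fg\coloneqq\int_\R f(x)g(1-x)\,dx,\qquad\text{which satisfies}\quad|\ip fg|\le C\delta^{-1}\|f\|\,\|g\|.
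\end{equation}
The operator $\G_\mu$ is symmetric for this pairing, because
\begin{equation}\label{Gsym}
\ip{\G_\mu f}g=\int_\R\varphi(x)\big(\mu f(1+x)g(1-x)+F(1+x)G(1-x)\big)\,dx .
\end{equation}

A family of functions of $\xi$ is \emph{tame} if it is uniformly $O((1+\xi)^d)$ on $\xi\ge0$ for some $d$, and uniformly $O((1-\xi)^{-m})$ on $\xi\le0$ for every $m$. Tameness is preserved by bounded shifts, primitives, and multiplication by polynomials. Only finitely many exponents $d$ occur below, none depending on $N$, and we take $N$ larger than all of them. Thus a tame function of $\xi=\delta x$ has bounded norm.

\begin{lemma}\label{lem:kernel}
If $\|f\|_\mu\le1$ and $z=x/\sqrt\mu$, then each of
\[
\sqrt\mu\,e^{-|z|/2}|f(x+1)|,\qquad e^{-|z|/2}|F(x+1)|,\qquad
\mu^{-1/2}\int_{-\infty}^xe^{-|y|/(2\sqrt\mu)}|F(y+1)|\,dy
\]
is at most $C\max(1,\sqrt\mu)\,w(\delta x)$.
\end{lemma}

\begin{proof}
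We have $|f(x+1)|\le Cw(\delta x)$ and $|F(x+1)|\le C(\delta^{-1}+|x|)w(\delta x)$. This gives the first two bounds, and also the third when $\mu\le1$, since $w$ is increasing. When $\mu\ge1$, use $(\delta^{-1}+|y|)^2e^{-|y|/(2\sqrt\mu)}\le C\mu$ and $\int_{-\infty}^xw(\delta y)(\delta^{-1}+|y|)^{-1}dy\le Cw(\delta x)$.
\end{proof}

\subsection*{Binomial estimates}

For $0<A<1$ and $k\in\mathbb Z$, put $v=A(1-A)$, $\sigma^2=qv$, and
\begin{equation}\label{pitau}
\pi(k)\coloneqq\binom qkA^k(1-A)^{q-k},\qquad
\tau(k)\coloneqq k(1-A)\pi(k)=\sigma^2\binom{q-1}{k-1}A^{k-1}(1-A)^{q-k}.
\end{equation}

\begin{lemma}\label{lem:local}
For $\sigma$ sufficiently large, uniformly in $A$ and in $k,l\in\mathbb Z$,
\begin{align*}
\frac{\sqrt{2\pi}}\sigma\,\tau(k)&=e^{-z^2/2}\Big(1+\frac{(1-2A)z^3}{6\sigma}+\frac{1+2v}{24\sigma^2}\Big)+O\Big(\Big(\frac{z^2}{\sigma^2}+\frac1{\sigma^3}\Big)e^{-|z|}\Big),& z&=\frac{k-\frac12-qA}\sigma,\\
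\sigma\sqrt{2\pi}\,\pi(l)&=e^{-z^2/2}\Big(1+\frac{(1-2A)(z^3-3z)}{6\sigma}\Big)+O\big(\sigma^{-2}e^{-|z|}\big),& z&=\frac{l-qA}\sigma .
\end{align*}
\end{lemma}

\begin{proof}
Suppose $|z|\le\sigma^{1/4}$, and put $y=qA+\sigma z$. Then
\[
J\coloneqq y\log\frac y{qA}+(q-y)\log\frac{q-y}{q-qA}=\frac{z^2}2-\frac{(1-2A)z^3}{6\sigma}+O(z^4/\sigma^2).
\]
Stirling's formula gives
\[
\tau(k)=\frac\sigma{\sqrt{2\pi}}\exp\Big(-J+\frac1{12q}+\frac q{24y(q-y)}+O(\sigma^{-6})\Big),\qquad
\pi(l)=\frac{e^{-J+O(\sigma^{-2})}}{\sqrt{2\pi y(q-y)/q}},
\]
and we expand. For $|z|>\sigma^{1/4}$, log-concavity shows that both left-hand sides in the lemma are $O(e^{-2|z|})$, which the error terms absorb.
\end{proof}

\section{A transfer matrix for the volume}

Put $\rho=p/q$. For $1\le i<p$, a subscript $i$ on $\pi,\tau,v,\sigma$ means that $A=i/p$. Set
\[
\mu_i\coloneqq\rho^2\sigma_i^2=\frac{i(p-i)}q,\qquad
t_i(k,k)\coloneqq\tau_i(k),\qquad t_i(k,k')\coloneqq\sum_{k\le l<k'}\pi_i(l)\quad(k<k').
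\]

\begin{proposition}\label{prop:exact}
We have
\[
\Vol(\M_{pq})=\frac{p^{pq}}{(q!)^{p-1}(p!)^{2q}}\,Q_{pq},\qquad\text{where}\quad
Q_{pq}\coloneqq\rho^p\sum_{1\le k_1\le\cdots\le k_p\le q}\ \prod_{i=1}^{p-1}t_i(k_i,k_{i+1}).
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:EJ} to the grid with $q$ rows and $p$ columns. In each component, mark the row of its horizontal run, or any one of its rows if it has no such run. A path has $\operatorname{vert}(D)$ markings. Let $k_i$ be the marked row of the component meeting column $i$. The step from column $i$ to column $i+1$ is either horizontal, in row $k_i=k_{i+1}$, or diagonal, from a row $l$ to row $l+1$ with $k_i\le l<k_{i+1}$. Conversely, every choice of these data comes from exactly one marked path.

Charge to this step the cells below the path in column $i$ and those above it in column $i+1$. Put $B_i=p^{q+1}/\big(q!\,(i(p-i))^q\big)$. A diagonal step, with its factor $p$, and a horizontal step then have the respective weights
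\[
\frac p{l!\,(p-i)^l\,(q-l)!\,i^{q-l}}=B_i\pi_i(l),\qquad
\frac1{(k-1)!\,(p-i)^{k-1}(q-k)!\,i^{q-k}}=B_i\tau_i(k).
\]
Finally, $q^{-p}p^{1-q}\prod_iB_i=\rho^pp^{pq}/\big((q!)^{p-1}(p!)^{2q}\big)$.
\end{proof}

To compare $t_i$ with~\eqref{G}, let $\St_i$ be the space of step functions that are constant on each \emph{cell} $(\rho(k-1)-i+1,\ \rho k-i+1]$, $k\in\mathbb Z$. Write $x_k=\rho(k-\frac12)-i$ and $y_l=\rho l-i$. For any $f$ of finite norm, define
\begin{equation}\label{T}
(T_if)(x)\coloneqq\rho\tau_i(k)f(x+1)+\sum_{l<k}\pi_i(l)F(y_l+1)\qquad(y_{k-1}<x\le y_k).
\end{equation}
Then $T_i$ maps $\St_i$ to $\St_{i+1}$ by the matrix $\rho t_i$. The reflection $x\mapsto1-x$ takes cell $k$ of $\St_i$ to cell $q+1-k$ of $\St_{p+1-i}$, and $t_i(k,k')=t_{p-i}(q+1-k',q+1-k)$. Hence for $f\in\St_i$ and $g\in\St_{p-i}$,
\begin{equation}\label{Tsym}
\ip{T_if}g=\ip f{T_{p-i}g}=\sum_k\rho^2\tau_i(k)f(1+x_k)g(1-x_k)+\sum_l\pi_i(l)F(1+y_l)G(1-y_l).
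\end{equation}
With $f_1\coloneqq\1_{x>0}$ and $f_{i+1}\coloneqq T_if_i$, we obtain
\begin{equation}\label{Q}
Q_{pq}=\ip{f_p}{f_1}=\ip{f_i}{f_{p+1-i}}\qquad(1\le i\le p).
\end{equation}

\section{The Gaussian operator and its eigenvalue}

Let $Z$ denote a standard normal variable, independent of everything else. For $\mu$ bounded below, we often use $a=\mu^{-1/3}$ and the variable $\xi=ax$. In this variable, with primitives taken in $\xi$, the operator $\G_\mu/\sqrt{\mu/2\pi}$ becomes
\begin{equation}\label{M}
(Mf)(\xi)=e^{-a\xi^2/2}f(\xi+a)+a\int_{-\infty}^\xi e^{-a\eta^2/2}F(\eta+a)\,d\eta ,
\end{equation}
and we write $L\coloneqq\Lambda(\mu)/\sqrt{\mu/2\pi}$.

\subsection*{The eigenfunction}

\begin{lemma}\label{lem:h}
For each $\mu>0$ there is a random variable $X$ of mean zero, with smooth distribution function $h>0$, such that $\G_\mu h=\Lambda h$. No other eigenvalue belongs to the distribution function of an integrable random variable. Moreover:
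\begin{enumerate}
\item $\Lambda=\E(\sqrt\mu Z+1-X)_+\ge\max(1,\sqrt{\mu/2\pi})$.
\item For $\mu\le2$, we have $h'\le C\varphi$, $\Lambda=1+O(\sqrt\mu)$, and $|h^{(n)}(x)|\le C_n\mu^{-n/2}e^{-x^2/(4\mu)}$ for $n\ge1$.
\item Fix $\mu_0>0$. Uniformly in $\mu\ge\mu_0$, we have $L=1+O(a)$ and $\E|aX|=O(1)$, and $h$ and each of its derivatives in $\xi$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ have any law $\nu$ of mean zero, with distribution function $h$. Put
\[
Y(x)=H(x+1)-xh(x+1)=\E[1-X;\,X\le x+1].
\]
This function increases for $x\le0$ and then decreases to $1$, so $0\le Y\le\E(1-X)_+$. Differentiation shows that $\G_\mu h$ is the distribution function of the measure
\begin{equation}\label{measure}
\varphi(x)\big(\mu\,\nu(dx+1)+Y(x)\,dx\big).
\end{equation}
This measure has mean zero, since $x\varphi=-\mu\varphi'$ and $dY=-x\,\nu(dx+1)$. Its mass is $\E(\sqrt\mu Z+1-X)_+$. The mass is at least $\max(1,\sqrt{\mu/2\pi})$ by Jensen's inequality, and it is also at least $\frac12\E(1-X)_+$. After normalization, \eqref{measure} is therefore at most $\varphi(x)(\mu\,\nu(dx+1)+2\,dx)$. So for a large $C_\mu$, we have a continuous self-map of the weakly compact convex set of mean-zero laws with $\int e^{|x|}d\nu\le C_\mu$. The Schauder--Tychonoff theorem gives a fixed point, and (1) holds.

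We have $\mu\varphi(x)/\Lambda\le e^{-x^2/(2\mu)}$ and $\sum_{t=0}^j(x+t)^2\ge j^3/12$. Iterating the fixed point equation thus gives
\begin{equation}\label{series}
h'(x)=\sum_{j\ge0}\frac{Y(x+j)}\mu\prod_{t=0}^j\frac{\mu\varphi(x+t)}\Lambda .
\end{equation}
Hence $h'>0$ and, by bootstrapping, $h$ is smooth and its derivatives have Gaussian tails. If $\tilde h$ is another distribution function as in the statement, then $0<\ip h{\tilde h}<\infty$, so~\eqref{Gsym} shows that the two eigenvalues agree.

(2) Here $\mu\varphi\le3/5$ and $Y\le2\Lambda$, so~\eqref{series} gives $h'\le C\varphi$, and then (1) gives $\Lambda=1+O(\sqrt\mu)$. Now differentiate $\Lambda h'=\varphi\cdot(\mu h'(\cdot+1)+Y)$ repeatedly. The term of highest order on the right has coefficient at most $3/5$, and every term contains $\varphi$ or one of its derivatives. The remaining bounds follow by induction.

(3) Work in $\xi$. Pairing the inequality $Me^\xi\le e^a(1+a)e^\xi$ with $h$ gives $1\le L\le e^a(1+a)$. The function $\vartheta(t)=\sqrt{2\pi}\,\E(Z-t)_+-1+\sqrt{\pi/2}\,t$ satisfies $\vartheta(t)\ge c\min(t^2,|t|)$. By (1),
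\[
\E\,\vartheta\big(\sqrt a\,(aX-a)\big)=L-1-\sqrt{\pi/2}\,a^{3/2}\le Ca,
\]
whence $\E|aX|\le C$.

Given $m\ge1$, choose $R>0$ with $R^2/2=m+2$. For $\xi\le-R$ we have
$Me^{m\xi}\le e^{-a\xi^2/2}e^{ma}(1+a)e^{m\xi}\le e^{-a}e^{m\xi}$.
Since $h\le Mh$, the finite supremum of $he^{-m\xi}$ is attained on $\xi\ge-R$. Thus $h\le e^{mR}e^{m\xi}$, and $h$ is tame. In the variable $\xi$, equation~\eqref{series} reads
\[
h'(\xi)=\sum_{j\ge0}aL^{-j-1}\exp\Big(-\frac a2\sum_{t=0}^j(\xi+ta)^2\Big)Y(\xi+ja),\qquad Y(\xi)=H(\xi+a)-\xi h(\xi+a).
\]
Each derivative of the exponential factor is at most $e^{-(ja)^3/24}$ times a polynomial in $|\xi|$ and $ja$. Induction now shows that every $h^{(n)}$ is tame.
\end{proof}

\subsection*{A uniform spectral gap}

Put $S=S_\mu\coloneqq\G_\mu/\Lambda(\mu)$.

\begin{lemma}\label{lem:gap}
Uniformly in $\mu>0$, we have $\ip hh\asymp\delta^{-1}$ and $\sup_n\|S^n\|\le C$, and
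\[
\|S^nf\|\le Ce^{-c\delta n}\|f\|\qquad\text{whenever }\ip fh=0 .
\]
\end{lemma}

\begin{proof}
The bound on $\|S^n\|$ follows from the other two claims. By Lemma~\ref{lem:h}(2), for $\mu\le1$ and $\|f\|\le1$ we have
\[
\ip fh=F(1)+O(\sqrt\mu),\qquad \Big\|\G_\mu f-F(1)\int_{-\infty}^x\varphi\Big\|=O(\sqrt\mu).
\]
This proves the lemma for $\mu$ below a small constant $\mu_0$. For $\mu\ge\mu_0$ we work in $\xi$, with the equivalent weight $w(\xi)$.

\emph{Drift.} We claim that for some $R_0$,
\begin{equation}\label{drift}
Sw\le Mw\le(1-ca)w+Ca\1_{[-R_0,R_0]} .
\end{equation}
On bounded sets, $Mw\le w+O(a)$, so it suffices to treat large $|\xi|$. For $1\le a\le\mu_0^{-1/3}$, the ratio $Mw/w$ tends to $0$ uniformly as $|\xi|\to\infty$, whatever $N$ is. Now let $a\le1$ and $|\xi|\ge1$. We have $e^{-a(\eta-a)^2/2}\le2e^{-a\eta^2/4}$ and
\[
a(1+|\eta|)^2e^{-a\eta^2/4}\le C'\min\big(a(1+|\eta|)^2,1\big),
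\]
with $C'$ absolute. Using the formula for $W$, and splitting the integral at $0$ if necessary, we bound the integral term of $Mw$ by $C''N^{-2}\min(a\xi^2,1)\,w(\xi+a)$, with $C''$ absolute. Also $e^{-a\xi^2/2}\le1-\frac13\min(a\xi^2,1)$. For $N$ large, therefore,
\[
Mw(\xi)\le(1-a/4)\,w(\xi+a)\le(1-a/4)\,e^{(N+2)a/|\xi|}w(\xi).
\]
This proves~\eqref{drift}.

\emph{Minorization.} Let $t\ge2R+1$ and $n=\lceil t/a\rceil$. Then
\begin{equation}\label{doeblin}
S^nu\ge c(t)\int_{-R}^Ru\quad\text{on }[-R,R],\qquad\text{for all }u\ge0 .
\end{equation}
To see this, expand $M^n$ and keep the $n$ terms that use the integral in~\eqref{M} exactly once. Restrict that integral to the last unit of its range. Since $na\ge2R+1$, the inner primitive then covers all of $[-R,R]$. The Gaussian factors have product bounded below, as does $L^{-n}$. So each term contributes at least $c(t)a\int_{-R}^Ru$.

Taking $u=h$ and using $\E|aX|\le C$, we see that $h$ is uniformly bounded below on each bounded set. In particular, $\ip hh\asymp a^{-1}$.

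\emph{Contraction.} By~\eqref{drift}, $Sw\le(1-ca)w+Cah$, and so $S^nw\le(1-ca)^nw+C_1h$ for all $n$. Moreover $h/w\to0$ uniformly as $|\xi|\to\infty$. Choosing $R$ large, then $t$ large, and $n=\lceil t/a\rceil$, we get
\[
S^nw\le w/2+C_1\1_{[-R,R]}.
\]
Let $0<\beta\le1$, and suppose that $|f|\le h+\beta w$ and $\ip fh=0$. The functions $u_\pm=h+\beta w\pm f$ satisfy $0\le u_\pm\le Cw$ and $\ip{u_\pm}h\ge\ip hh$. Thus $\int_{-R}^Ru_\pm\ge c$, if $R$ was chosen large enough. By~\eqref{doeblin}, $S^nu_\pm\ge c_1\1_{[-R,R]}$, with $c_1$ independent of $\beta$. Taking $\beta\le c_1/C_1$, we obtain
\[
|S^nf|\le S^n(h+\beta w)-c_1\1_{[-R,R]}\le h+\beta w/2\le(1-c)(h+\beta w),
\]
where the last step uses $h\le Cw$. Since $S$ preserves the condition $\ip fh=0$, we may iterate. Intermediate powers are bounded because $S^mw\le Cw$ for all $m$.
\end{proof}

From now on, $h_\mu$ is the positive multiple of $h$ with
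\begin{equation}\label{norm}
\ip{h_\mu}{h_\mu}=1/\delta(\mu).
\end{equation}
The multiplier is bounded above and below, and tends to $1$ as $\mu\to0$.

\begin{lemma}\label{lem:pert}
\begin{enumerate}
\item Suppose that $\|u\|\le C$, that $\ip u{h_\mu}$ and $\ip uu$ are at least $c/\delta$, and that $\|Su-ru\|\le\delta\epsilon$ for a scalar $r$. Then $r=1+O(\delta\epsilon)$, the function $u$ is within $O(\epsilon)$ of a multiple of $h_\mu$, and $\ip{Su}u/\ip uu=1+O(\delta\epsilon^2)$.
\item If $\Delta=|\mu'-\mu|/\mu\le1/2$, then $|\Lambda(\mu')/\Lambda(\mu)-1|$, $\|S_{\mu'}-S_\mu\|$, and $\|h_{\mu'}-h_\mu\|$ are all $O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pairing $Su-ru$ with $h_\mu$ bounds $r-1$. Write $u=\alpha h_\mu+f$ with $\ip f{h_\mu}=0$. Then $(1-S)f=(1-S)u=O(\delta\epsilon)$, so Lemma~\ref{lem:gap} gives $f=\sum_nS^n(1-S)f=O(\epsilon)$. By symmetry and~\eqref{pair}, $\ip{(1-S)u}u=\ip{(1-S)f}f=O(\epsilon^2)$.

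(2) Lemma~\ref{lem:kernel} gives $\|\G_{\mu'}-\G_\mu\|=O(\Delta\Lambda(\mu))$. So if $\mu\le1$, part (1) applies to $u=h_{\mu'}$ with $\epsilon=O(\Delta)$. If $\mu\ge1$, consider $\G_\mu/\sqrt{\mu/2\pi}$. On passing to $\mu'$, its two coefficients $e^{-x^2/(2\mu)}$ and $\mu^{-1}e^{-x^2/(2\mu)}$ change by $O(\Delta\delta\xi^2)$ and $O(\Delta\delta^3)$. Its value on $h_{\mu'}$ therefore changes by $\Delta\delta$ times a tame function, and part (1) applies again with $\epsilon=O(\Delta)$. In both cases, \eqref{norm} forces $\alpha=1+O(\Delta)$, and the three bounds follow.
\end{proof}

\subsection*{Expansions of the eigenvalue}

\begin{proposition}\label{prop:Lambda}
The number $\theta$ in~\eqref{osc} exists and is unique. There is a constant $\lambda_1$ such that
\begin{align}
\log\Lambda(\mu)&=\tfrac12\log(\mu/2\pi)+\lambda\mu^{-1/3}+\lambda_1\mu^{-1}+O(\mu^{-4/3})&&(\mu\to\infty),\label{large}\\
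\Lambda(\mu)-1&\sim2\pi^{-1/2}\mu^{3/2}e^{-1/(4\mu)}&&(\mu\to0).\label{small}
\end{align}
\end{proposition}

We will find in Section~\ref{sec:volume} that $\lambda_1=-1/24$.

\begin{proof}
For $\theta\ge0$, the lowest eigenvalue of~\eqref{osc} is continuous, strictly increasing, and unbounded. At $\theta=0$ it is negative: the square root of the Gaussian density with mean $-1$ and variance $1/5$ has energy $\frac54+\frac{58}{25}-6<0$. This proves the first claim.

Let $\Omega>0$ be the ground state, in the variable $\xi=4^{1/3}x$, and put $V=\lambda+\xi^2/2$. Then $\Omega''=(V^2/4+3\xi/2)\Omega$. By the Liouville--Green approximation~\cite[Ch.~6]{Olver}, each derivative of $\Omega$ is at most a polynomial times $e^{-|\lambda\xi/2+\xi^3/12|}$. Let $g,g_1,g_2$ be the first three primitives of $e^{\lambda\xi/2+\xi^3/12}\Omega$. They are positive and tame, their derivatives are tame, and $g'''=Vg''+2\xi g'$. It follows that
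\begin{equation}\label{ids}
g'-Vg+g_2=0,\qquad g-Vg_1+\xi g_2=0,\qquad g_1-(\lambda-\xi^2/2)g_2-\int_{-\infty}^\xi\eta^2g_1\,d\eta=0 .
\end{equation}
Indeed, all three left-hand sides vanish at $-\infty$, the first has zero second derivative, and each of the others has the preceding one as its derivative.

Take $u(\xi)=g(\xi-a/2)$, and expand $e^{\lambda a}u-Mu$ in powers of $a$. The constant term vanishes. The coefficients of $a$ and $a^2$ are
\[
Vg-g'-g_2\qquad\text{and}\qquad\frac12\Big((\lambda-\xi^2/2)(Vg-g')+\int_{-\infty}^\xi\eta^2g_1\,d\eta-g_1\Big),
\]
and both vanish by~\eqref{ids}. The remainder is $a^3$ times a tame function. Lemma~\ref{lem:pert}(1), with $\epsilon=O(a^2)$, gives
\[
L=e^{\lambda a}+O(a^3),\qquad L=\ip{Mu}u/\ip uu+O(a^5).
\]
By~\eqref{Gsym}, the last quotient equals
\[
\frac{\int e^{-a\xi^2/2}\big(g(\frac a2+\xi)g(\frac a2-\xi)+a\,g_1(\frac a2+\xi)g_1(\frac a2-\xi)\big)\,d\xi}{\int g(\xi)g(-\xi)\,d\xi},
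\]
which is a smooth function of $a\in[0,1]$. Taylor's theorem now yields~\eqref{large}.

As $\mu\to0$, we have $\Lambda-1=\E(X-1-\sqrt\mu Z)_+$. For $x\ge0$, the ratio $h'(x)/\varphi(x)=(\mu h'(x+1)+Y(x))/\Lambda$ tends uniformly to $1$, because $1\le Y(x)\le\E(1-X)_+=1+o(1)$. The event $X<0$ contributes only $O(e^{-1/(2\mu)})$. Hence $\Lambda-1\sim\E(\sqrt{2\mu}\,Z-1)_+$, which is~\eqref{small}.
\end{proof}

\section{Slowly varying products}

In this section $\rho\le2$ and $I\le i\le p/2+1$, where $I$ is a large constant. Write $\delta_i=\delta(\mu_i)$ and $h_i=h_{\mu_i}$, and measure objects with index $i$ in the norm $\|\cdot\|_{\mu_i}$. We have
\begin{equation}\label{sizes}
\mu_i\asymp\rho i,\qquad\sigma_i^2\asymp i/\rho,\qquad\mu_{i+1}/\mu_i=1+O(1/i),\qquad\delta_i^{-1}=O(i^{1/3}).
\end{equation}
Let $[u]_j\in\St_j$ be the step function that agrees with $u$ at the midpoints of the cells. Put
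\[
U_j\coloneqq T_j/\Lambda(\mu_j),\qquad\varepsilon_j\coloneqq\frac{1-2v_j}{24\sigma_j^2}.
\]

\begin{lemma}\label{lem:compare}
Let $j\in\{i,p-i\}$, let $j'$ be any index, and let $u,u'\in\{h_i,h_{i+1}\}$. Then:
\begin{enumerate}
\item $\|U_j-S_{\mu_i}\|=O(1/\sigma_i)$, and $\|[h_i]_{j'}-h_i\|=O(i^{-1/3})$.
\item $\|U_j[h_i]_j-[h_i]_{j+1}\|=O(1/i)$.
\item $\delta_i\ip{U_i[h_i]_i}{[h_i]_{p-i}}=1-\varepsilon_i+O(i^{-4/3})$.
\item $\delta_i\ip{[u]_{j'}}{[u']_{p+1-j'}}=\delta_i\ip u{u'}+O(i^{-4/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the subscript $i$, and recall that $\rho=\sqrt\mu/\sigma$. By Lemma~\ref{lem:local}, with $z=x/\sqrt\mu$ for $x$ in the relevant cell,
\[
\rho\tau_j(k)=\mu\varphi(x)+O(\sigma^{-1}\sqrt\mu\,e^{-|z|/2}),\qquad
\pi_j(l)=\int_{y_l-\rho/2}^{y_l+\rho/2}\varphi+O(\sigma^{-2}e^{-|z|/2}).
\]
If $\|f\|\le1$, then $F$ varies by $O(\rho\,w(\delta x))$ across a cell. The incomplete cell at the upper end of the integral in~\eqref{G} has Gaussian mass $O(\sigma^{-1}e^{-|z|/2})$. Comparing~\eqref{T} with~\eqref{G} and applying Lemma~\ref{lem:kernel}, we get the first bound in (1). For the other claims there are two cases.

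\emph{Case $\mu\le1$.} Here $1/\sigma\le\rho/\mu=O(1/i)$. Lemma~\ref{lem:h}(2) gives $\|[h]_{j'}-h\|=O(1/\sigma)$, which completes (1) and implies (2). By the same lemma, the midpoint rule has error $O(\rho^2\mu^{-1/2})=O(\sigma^{-2})$, both in (4) and in computing the primitive of $[h]_{j'}$ at the endpoints of its cells.

For (3), insert Lemma~\ref{lem:local} into~\eqref{Tsym}. The sums become Riemann sums of mesh $1/\sigma$ in $z$, for functions whose first two derivatives are uniformly integrable in $z$. They differ from the corresponding integrals by $O(\sigma^{-2})$. The terms of order $1/\sigma$ are odd, while $h(1+x)h(1-x)$ and $H(1+x)H(1-x)$ are even, so these terms integrate to zero. By~\eqref{Gsym} and~\eqref{norm}, the left side of (3) is $1+O(\sigma^{-2})$. This suffices, since $\varepsilon$ and $\sigma^{-2}$ are $O(i^{-2})$.

\emph{Case $\mu\ge1$.} Work in $\xi=\delta x$, where the mesh is $b=\rho\delta$. By~\eqref{sizes},
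\[
z=\delta^{1/2}\xi,\qquad\sigma^{-2}=\delta b^2,\qquad b\le2\delta,\qquad\delta^2b=O(1/i),\qquad\delta^2b^2=O(i^{-4/3}).
\]
In particular $b=O(i^{-1/3})$, which completes (1). By the Euler--Maclaurin formula and Lemma~\ref{lem:h}(3), the primitive of $[h]_{j'}$ at the endpoints of its cells is
\begin{equation}\label{EM}
H-\frac{b^2}{24}h'+b^4\cdot(\text{tame}).
\end{equation}
The same formula allows us to replace the smooth Riemann sums over the whole lattice, in (3) and (4), by integrals, with error $O(b^4)=O(\delta^2b^2)$. This proves (4).

For (2), divide~\eqref{T} by $\sqrt{\mu/2\pi}$ and evaluate at a midpoint. By Lemma~\ref{lem:local}, the coefficient in the first term is $e^{-\delta\xi^2/2}+O(\delta^2b|\xi|^3+\delta b^2)$. The second term is $\delta$ times a midpoint sum for the integral in~\eqref{M}, with weights $e^{-\delta\eta^2/2}+O(\delta b|\eta|+\delta b^2)$ and with $H$ replaced by~\eqref{EM}. The result differs from $Mh=Lh$ by $\delta^2b+\delta b^2=O(1/i)$ times a tame function.

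For (3), write $f^\pm=f(\delta\pm\xi)$, and insert Lemma~\ref{lem:local} and~\eqref{EM} into~\eqref{Tsym}. The odd terms again integrate to zero. Up to an error $O(\delta^2b^2)$, the left side of (3) multiplied by $L$ is
\[
\int e^{-\delta\xi^2/2}\Big(h^+h^-+\delta H^+H^-+\frac{1+2v}{24\sigma^2}\,h^+h^--\frac{\delta b^2}{24}\big((h')^+H^-+H^+(h')^-\big)\Big)\,d\xi .
\]
By~\eqref{Gsym} and~\eqref{norm}, the first two terms contribute exactly $L$. In the others, we may remove the Gaussian factor at a cost of $O(\delta^2b^2)$. Integration by parts gives
\[
\int(h')^+H^-=\int H^+(h')^-=\int h^+h^-=1+O(\delta).
\]
The total is $L+\frac{1+2v}{24\sigma^2}-\frac1{12\sigma^2}+O(\delta^2b^2)=L-\varepsilon+O(\delta^2b^2)$. Dividing by $L=1+O(\delta)$ proves (3).
\end{proof}

Set $\psi_i\coloneqq[h_i]_i$ and $\chi_i\coloneqq[h_i]_{p+1-i}$. Given $u_I\in\St_I$, define $u_i$, $\gamma_i$, and $e_i$ by
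\begin{equation}\label{decomp}
u_{i+1}=e^{\varepsilon_i}U_iu_i,\qquad u_i=\delta_i^{1/2}(\gamma_i\psi_i+e_i),\qquad\ip{e_i}{\chi_i}=0 .
\end{equation}
By Lemma~\ref{lem:compare}(4), $\delta_i\ip{\psi_i}{\chi_i}=1+O(i^{-4/3})$. Thus the projections in~\eqref{decomp} are uniformly bounded, and $\gamma_i$ is a positive linear functional of $u_I$.

\begin{proposition}\label{prop:adiabatic}
For each sufficiently large constant $I$, there is a constant $C_I$ such that for $I\le i\le j\le p/2+1$,
\[
|\gamma_j-\gamma_i|\le C_I\|u_I\|\,i^{-1/3},\qquad\|e_i\|\le C_I\|u_I\|\,i^{-2/3}.
\]
If $\|e_I\|\le\gamma_I$, then also $\gamma_i\ge\gamma_I/2$.
\end{proposition}

\begin{proof}
\emph{One step.} Put $d=h_{i+1}-h_i$, so that $\|d\|=O(1/i)$ by Lemma~\ref{lem:pert}(2). By~\eqref{Tsym} and Lemma~\ref{lem:compare}(2),
\[
\ip{U_ie_i}{\chi_{i+1}}=\ip{e_i}{U_{p-i}\chi_{i+1}-\chi_i}=O\big(\|e_i\|/(i\delta_i)\big).
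\]
Since $\chi_{i+1}=[h_i]_{p-i}+[d]_{p-i}$, parts (2)--(4) of that lemma give
\begin{align*}
\ip{U_i\psi_i}{\chi_{i+1}}&=\ip{U_i\psi_i}{[h_i]_{p-i}}+\ip{[h_i]_{i+1}}{[d]_{p-i}}+O(i^{-2}/\delta_i)\\
&=\ip{h_i}{h_{i+1}}-\varepsilon_i/\delta_i+O(i^{-4/3}/\delta_i).
\end{align*}
By~\eqref{norm},
\[
\ip{h_i}{h_{i+1}}=\tfrac12\big(\delta_i^{-1}+\delta_{i+1}^{-1}-\ip dd\big)=(\delta_i\delta_{i+1})^{-1/2}\big(1+O(i^{-2})\big).
\]
Pairing the recurrence~\eqref{decomp} with $\chi_{i+1}$, and using $\varepsilon_i=O(1/i)$, we conclude that
\begin{equation}\label{step}
\gamma_{i+1}=\gamma_i\big(1+O(i^{-4/3})\big)+O(\|e_i\|/i).
\end{equation}

\emph{One block.} Let $n=\lceil t/\delta_i\rceil=O(i^{1/3})$, where $t$ is a large constant chosen before $I$, and let $S=S_{\mu_i}$. By Lemmas~\ref{lem:pert}(2) and~\ref{lem:compare}(1), and by~\eqref{sizes},
\[
\sum_{i\le j<i+n}\|U_j-S\|=O(n/\sigma_i+n^2/i)=O(i^{-1/6}).
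\]
Since the powers of $S$ are bounded, $U_{i+m-1}\cdots U_i=S^m+O(i^{-1/6})$ for $m\le n$. By Lemma~\ref{lem:compare}(2), this product takes $\psi_i$ to $\psi_{i+m}+O(i^{-2/3})$. By Lemma~\ref{lem:compare}(1), $\delta_i\ip{e_i}{h_i}=O(i^{-1/3}\|e_i\|)$, so Lemma~\ref{lem:gap} gives
\[
\|S^me_i\|\le C\big(e^{-c\delta_im}+i^{-1/3}\big)\|e_i\|.
\]
Therefore, for $t$ and then $I$ large,
\begin{equation}\label{block}
\|e_{i+m}\|\le C\|e_i\|+Ci^{-2/3}|\gamma_i|\quad(m\le n),\qquad
\|e_{i+n}\|\le\tfrac14\|e_i\|+Ci^{-2/3}|\gamma_i| .
\end{equation}

\emph{Iteration.} Suppose first that $\|e_I\|\le\gamma_I$ and $\gamma_I>0$. Put $\omega_i=\|e_i\|/\gamma_i$, and cut the indices into consecutive blocks as above; the last may be incomplete. If $\omega_i\le1$ at the start of a block, then~\eqref{step} and~\eqref{block} show that $\gamma$ changes by a factor $1+O(i^{-2/3})$ within it, and that
\[
\omega_{i+n}\le\omega_i/2+Ci^{-2/3}\le1 .
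\]
Hence $\omega_i=O(2^{-r}+i^{-2/3})$ throughout the $r$th block, with a constant independent of $I$. It follows that $\sum_i\omega_i/i=O(I^{-2/3})$. By~\eqref{step}, $\gamma_i=\gamma_I(1+O(I^{-1/3}))$, which proves the last claim.

Blocks near $i$ have length $O(i^{1/3})$, so $2^{-r}\le C_Ii^{-2/3}$. This gives the bound on $e_i$, and summing~\eqref{step} gives the bound on $\gamma_j-\gamma_i$. Finally, adding a suitable multiple of $\psi_I$ expresses an arbitrary $u_I$ as a difference of two vectors of the kind just treated, each of norm $O(\|u_I\|)$.
\end{proof}

\section{Asymptotic volume of the Monge polytope}\label{sec:volume}

Below, $\gamma_{\mathrm E}$ denotes Euler's constant.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Consider any sequence of pairs with $2\le p\le2q$, $q\to\infty$, and $\rho\to\rho_0\in[0,2]$. It suffices to show that
\begin{equation}\label{ratio}
Q_{pq}\;p^{\rho/12}\Big/\prod_{i=1}^{p-1}\Lambda(\mu_i)
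\end{equation}
tends to a positive limit $\mathcal K(\rho_0)$ depending only on $\rho_0$, with $\mathcal K(0)=1$. A diagonal argument then shows that $\mathcal K$ is continuous, and compactness gives uniformity.

\emph{The first steps.} The function $f_i$ vanishes for $x\le1-i$. Since $\rho\tau_i(k)\le\sum_l\rho l\,\pi_i(l)=i$, equation~\eqref{T} gives $\sup f_{i+1}\le2i\sup f_i$. So for fixed $i$, the vector
\[
u_i\coloneqq f_i\prod_{j<i}\frac{e^{\varepsilon_j}}{\Lambda(\mu_j)}
\]
is uniformly bounded, both pointwise and in norm. These vectors satisfy the recurrence in~\eqref{decomp}.

Suppose $\rho_0=0$, and fix $i$. Under $\pi_i$, the variable $y_l$ has mean $0$ and variance $\mu_i\to0$. Also $\rho\max\tau_i=O(\sqrt{\mu_i})\to0$. By induction using~\eqref{T}, $f_i\to\1_{x>0}$ boundedly, for $x\ne0$. Moreover $\varepsilon_i\to0$, $\Lambda(\mu_i)\to1$, and $h_i\to\1_{x>0}$, as in Lemma~\ref{lem:h}(2). If $p$ is bounded, then~\eqref{Q} shows that~\eqref{ratio} tends to $1$. By passing to subsequences we may therefore assume that $p\to\infty$. In that case $\gamma_i\to1$ for each fixed $i\ge I$.

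Suppose $\rho_0>0$. For fixed $i$, the law $\pi_i$ tends to the Poisson law of mean $i/\rho_0$, and $\mu_i\to\rho_0i$. By induction, the value of $u_i$ on each cell converges. By Lemma~\ref{lem:pert}(2) and dominated convergence, $\gamma_i$ converges to a limit depending only on $i$ and $\rho_0$.

These limits are bounded away from zero as $i$ varies. Indeed, on every cell $k\ge1$, the function $f_{i+1}$ is at least $\rho\min(\tau_i(1),\pi_i(1))$ times the value of $f_i$ on cell $1$. Hence $u_I\ge c(\rho_0,I)\,\tilde\psi$ along the sequence, where $\tilde\psi=\psi_I\1_{x>1-I}$. Since $\delta_II\ge cI^{2/3}$, Lemma~\ref{lem:h} shows that $\|\psi_I-\tilde\psi\|$ is as small as we please when $I$ is large. So the last claim of Proposition~\ref{prop:adiabatic} applies to the initial vector $\tilde\psi$, and positivity of the functional $\gamma_i$ gives the lower bound.

\emph{The middle.} In either case, Proposition~\ref{prop:adiabatic} shows that the limits of the $\gamma_i$ converge as $i\to\infty$ to some $\gamma_\infty(\rho_0)>0$, with $\gamma_\infty(0)=1$. Take $i=\lfloor p/2\rfloor+1$ and $i'=p+1-i$. By the same proposition, $\gamma_i$ and $\gamma_{i'}$ both tend to $\gamma_\infty(\rho_0)$, while $\|e_i\|$ and $\|e_{i'}\|$ tend to $0$. By~\eqref{Q}, \eqref{pair}, and Lemma~\ref{lem:compare}(4),
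\[
Q_{pq}\prod_{j=1}^{p-1}\frac{e^{\varepsilon_j}}{\Lambda(\mu_j)}=\ip{u_i}{u_{i'}}\longrightarrow\gamma_\infty(\rho_0)^2 .
\]
Finally,
\[
\sum_{j=1}^{p-1}\varepsilon_j=\frac\rho{12}\sum_{j=1}^{p-1}\frac1j-\frac{p-1}{12q}=\frac\rho{12}(\log p+\gamma_{\mathrm E}-1)+o(1).
\]
Thus~\eqref{ratio} tends to $\mathcal K(\rho_0)\coloneqq\gamma_\infty(\rho_0)^2e^{\rho_0(1-\gamma_{\mathrm E})/12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\rho$ lie in a compact subset of $(0,2]$, and let $r(\mu)$ be the remainder in~\eqref{large}. It is continuous, and it is $O(\mu^{-4/3})$ for $\mu$ bounded below. Summing over $1\le i<p$, we have
\begin{align*}
\sum\tfrac12\log(\mu_i/2\pi)&=\log(p-1)!-\tfrac{p-1}2\log(2\pi q),\\
\sum\mu_i^{-1/3}&=\frac{\Gamma(2/3)^2}{\Gamma(4/3)}(pq)^{1/3}+2\zeta(1/3)\rho^{-1/3}+o(1),\\
\sum\mu_i^{-1}&=2\rho^{-1}(\log p+\gamma_{\mathrm E})+o(1),\\
\sum r(\mu_i)&=2\sum_{j\ge1}r(\rho j)+o(1).
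\end{align*}
The second line holds because $(x(1-x))^{-1/3}-x^{-1/3}-(1-x)^{-1/3}$ has bounded variation on $[0,1]$, while $\sum_{i<p}i^{-1/3}=\frac32p^{2/3}+\zeta(1/3)+O(p^{-1/3})$. The fourth holds by dominated convergence. Theorem~\ref{thm:2} and Stirling's formula, including its term $1/(12n)$, now give
\begin{align*}
\log\Vol(\M_{pq})={}&pq(3-\log pq)+(p-q)\log(p/q)-(p+q)\log(2\pi e)+\kappa(pq)^{1/3}\\
&+\Big(\frac12+\frac{2\lambda_1}\rho-\frac\rho{12}\Big)\log p+(\text{a continuous function of }\rho)+o(1).
\end{align*}
The first line is symmetric in $p$ and $q$. Since $\Vol(\M_{n,2n})=\Vol(\M_{2n,n})$, we must have $4\lambda_1-\frac1{24}=\lambda_1-\frac16$, that is, $\lambda_1=-\frac1{24}$. Substituting $\log p=\frac12\log(pq)+\frac12\log\rho$ proves the theorem for $\rho\le2$, and transposition gives the remaining range.
\end{proof}

We end with very elongated matrices, where Theorem~\ref{thm:2} becomes completely explicit.

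\begin{proposition}\label{prop:threshold}
If $p\to\infty$ and $q/p^2-\log p+2\log\log p\to s\in(-\infty,\infty]$, then
\[
\Vol(\M_{pq})\sim\exp\big(e^{-s}/8\big)\,\frac{p^{pq}}{(q!)^{p-1}(p!)^{2q}} .
\]
The same holds with $s=\infty$ if $p$ is fixed and $q\to\infty$.
\end{proposition}

\begin{proof}
In both cases, $\mathcal K(\rho)p^{-\rho/12}\to1$. Put $t=q/p^2$ and $x=2i/p-1$, so that $\mu_i=(1-x^2)/(4t)$ tends to $0$ uniformly. By~\eqref{small},
\[
\sum_i\log\Lambda(\mu_i)\sim\frac2{\sqrt\pi}\sum_i\Big(\frac{1-x^2}{4t}\Big)^{3/2}e^{-t/(1-x^2)} .
\]
If $s$ is finite, then $t\sim\log p$, and Laplace's method shows that the right side is asymptotic to $pe^{-t}/(8t^2)$, which tends to $e^{-s}/8$. If $s=\infty$, the right side is $O\big(t^{-3/2}e^{-t}(1+p/\sqrt t)\big)=o(1)$.
\end{proof}

\end{document}
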